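\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\PP}{\ensuremath{\mathbb{P}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\fr}{\ensuremath{\mathfrak{F}}}
\newcommand{\hl}{\ensuremath{\mathcal{HL}}}
\newcommand{\pp}{\ensuremath{\mathcal{PP}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}\normalfont}{\end{rem}}

\title{A direct proof of slow decorrelation in KPZ growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{82C22, 60K35}

\begin{document}
\sloppy

\begin{abstract}
The fluctuations of a growth model in the Kardar-Parisi-Zhang (KPZ) class
change slowly along characteristic lines. Corwin, Ferrari and P\'ech\'e derived
this for general last passage percolation from one-point limit theorems, by
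way of a comparison lemma of Ben Arous and Corwin.

In this note we prove their theorem, under the same hypotheses, by computing
the expected length of one random interval. The proof takes a few lines and
quotes only Tonelli's theorem and Fatou's lemma. It also covers the partially
asymmetric exclusion process, first passage percolation and directed polymers,
and it gives a bound at finite time.
\end{abstract}

\maketitle

\section{Introduction}
A one-dimensional interface in the universality class of Kardar, Parisi and
Zhang~\cite{KPZ} is expected to have, at a large time $t$, height fluctuations
of size $t^{1/3}$ which are correlated over distances $t^{2/3}$. Along the
characteristic lines of the macroscopic evolution the correlations reach much
further: for any $\nu<1$, the fluctuations seen on one such line at times $t$
and $t+t^\nu$ differ by $o(t^{1/3})$. This is called \emph{slow decorrelation}.

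The phenomenon was first established by Ferrari~\cite{F} for the polynuclear
growth (PNG) model, and then by Baik, Ferrari and P\'ech\'e~\cite{BFP} for the
stationary totally asymmetric exclusion process. Corwin, Ferrari and
P\'ech\'e~\cite[Theorem~2.1]{CFP} showed that in any last passage percolation
(LPP) model it is a consequence of one-point limit theorems. Theirs is the
theorem we reprove. Versions that are uniform in space, for particular solvable
models and with more input, were later obtained in~\cite{CLW,CFS}.

The proof in~\cite{CFP} uses super-additivity to build two ordered random
variables $X_t\geq Y_t$, and Slutsky's theorem to see that they have the same
limit law. The decisive step, that $X_t-Y_t\to0$ in probability, is quoted from
Ben Arous and Corwin~\cite[Lemma~4.1]{BAC}, who prove it by contradiction. The
shortest other proofs of that lemma known to us are two pieces of folklore.
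One extracts a weak limit of the pair $(X_t,Y_t)$ by compactness, checks that
the order survives, and shows that ordered variables with equal laws coincide.
The other shows that $\arctan X_t-\arctan Y_t\to0$ in $L^1$, and then removes
the arctangent by confining both variables to a large compact set.

Our proof estimates the probability in the theorem directly. Let $\chi_1$ and
$\chi_2$ be the rescaled passage times at the earlier and the later point, fix
$M>0$, and consider the random interval
\begin{equation*}
[\chi_2-M,\,\chi_1).
\end{equation*}
By super-additivity its length can hardly exceed $M$. Since $\chi_1$ and
$\chi_2$ have the same limit law, its mean length is asymptotically at least
$M$. Hence it is rarely empty, which is to say that $\chi_2-\chi_1<M$ with high
probability. The calculation is made with $\chi_1$ and $\chi_2$ themselves. They
need not be corrected into an ordered pair, transformed or truncated, and no
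joint limit is extracted. In particular we use neither the lemma
of~\cite{BAC} nor Slutsky's theorem.

The use of super-additivity is taken from~\cite{CFP}, and the principle that
equal limit laws turn a one-sided bound into a two-sided one is that
of~\cite{BAC}. Writing an expectation as an integral of probabilities is
classical, as in Hoeffding's covariance formula. A related fact for fixed laws
is that the expectation of a sum of two variables depends only on their
marginals, even when these have no mean~\cite{S}. Our bound on the integrand is
the elementary Fr\'echet bound. Optimizing that bound over the level leads to
Makarov's inequality~\cite{M}, whereas we integrate it. The only contribution
claimed here is the resulting proof, which we have not found in the literature.

\subsection*{Outline}
Section~\ref{sec_main} recalls the model, states the criterion
(Theorem~\ref{thm_main}) and contains its entire proof. Section~\ref{sec_apps}
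carries the argument over to the other criteria of~\cite{CFP} and records a
finite time bound.

\section{The criterion for slow decorrelation}\label{sec_main}
We work in the setting of~\cite{CFP}. An LPP model in dimension $d+1$, with
$d\geq1$, is a random non-negative measure $\mu$ on $\R^{d+1}$ which is almost
surely sigma-finite. No independence or stationarity is assumed. Time is the
coordinate along $(1,\ldots,1)$, and space is the orthogonal complement. A
\emph{directed path} is a curve whose spatial position is a $1$-Lipschitz
function of time. A direction $u$ is \emph{time-like} if a directed path leads
from $0$ to $u$. With $\hl=\{(r,\ldots,r):r\leq0\}$, the half-line to point and
point to point last passage times are
\begin{equation*}
L_{\hl}(b)=\sup_{\pi:\hl\to b}\mu(\pi),\qquad
L_{\pp}(a,b)=\sup_{\pi:a\to b}\mu(\pi\setminus\{a\}),
\end{equation*}
where $\pi$ runs over directed paths (see Remark~\ref{rem_endpoint} for the
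weight at $a$). A path from $\hl$ to $a$ followed by a path from $a$ to $b$ is a
path from $\hl$ to $b$, and the two pieces meet only at $a$. This gives
super-additivity: if $b-a$ is time-like, then
\begin{equation}\label{superadd}
L_{\hl}(b)\geq L_{\hl}(a)+L_{\pp}(a,b).
\end{equation}
Nothing else about the paths will be used, so lattice paths serve equally well.
We write $\Longrightarrow$ for convergence in law as $t\to\infty$.

\begin{theorem}[Theorem~2.1 of~\cite{CFP}]\label{thm_main}
In an LPP model as above, let $p\in\R^{d+1}$ and let $u\in\R_+^{d+1}$ be
time-like. Let $\ell_{\hl},\ell_{\pp}\geq0$, $\gamma_{\hl},\gamma_{\pp}\in(0,1)$,
$0<\nu<\gamma_{\hl}/\gamma_{\pp}$ and $c_{\hl},c_{\pp}\neq0$. Suppose that, for
some probability distributions $D$ and $D'$ on $\R$,
\begin{equation*}
\begin{aligned}
\chi_1(t)&:=\frac{L_{\hl}(tp)-t\ell_{\hl}}{c_{\hl}t^{\gamma_{\hl}}}
 \Longrightarrow D,\\
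\chi_2(t)&:=\frac{L_{\hl}(tp+t^{\nu}u)-t\ell_{\hl}-t^\nu\ell_{\pp}}
 {c_{\hl}t^{\gamma_{\hl}}}\Longrightarrow D,\\
\chi_3(t)&:=\frac{L_{\pp}(tp,tp+t^{\nu}u)-t^\nu\ell_{\pp}}
 {c_{\pp}t^{\nu\gamma_{\pp}}}\Longrightarrow D'.
\end{aligned}
\end{equation*}
Then, for every $M>0$,
\begin{equation}\label{slow_dec}
\lim_{t\to\infty}\PP\big(|L_{\hl}(tp+t^{\nu}u)-L_{\hl}(tp)-t^\nu\ell_{\pp}|
\geq Mt^{\gamma_{\hl}}\big)=0.
\end{equation}
\end{theorem}

\begin{proof}
Rescaling $D$ and $D'$, we may take $c_{\hl}=c_{\pp}=1$. With
$\Delta=\chi_2-\chi_1$, the claim is that $\PP(|\Delta|<M)\to1$. Fix
$0<\eta<M$. By~\eqref{superadd} we have
$\Delta\geq t^{\nu\gamma_{\pp}-\gamma_{\hl}}\chi_3$. The exponent is negative
and $\chi_3$ converges in law, so
\begin{equation}\label{one_side}
\PP(\Delta\leq-\eta)\to0.
\end{equation}

On the event $\{\Delta>-\eta\}$, the interval $[\chi_2-M,\chi_1)$ has length at
most $M+\eta$, and it is empty unless $|\Delta|<M$. Taking its expected length
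on this event, we get by Tonelli's theorem
\begin{equation}\label{length}
(M+\eta)\,\PP(|\Delta|<M)\geq
\int_\R\PP(\chi_2-M\leq s<\chi_1,\ \Delta>-\eta)\,ds.
\end{equation}
The integrand is non-negative, and by the union bound it is at least
\begin{equation}\label{integrand}
\PP(\chi_2\leq s+M)-\PP(\chi_1\leq s)-\PP(\Delta\leq-\eta).
\end{equation}
This tends to $D((s,s+M])$ unless $s$ or $s+M$ is one of the countably many
atoms of $D$. Fatou's lemma therefore gives
\begin{equation*}
(M+\eta)\liminf_{t\to\infty}\PP(|\Delta|<M)\geq\int_\R D((s,s+M])\,ds
=\int_\R\int_{x-M}^{x}ds\,D(dx)=M.
\end{equation*}
Now let $\eta\downarrow0$.
\end{proof}

\begin{remark}\label{rem_general}
The second paragraph of the proof does not refer to the model. It shows that
$\chi_2-\chi_1\to0$ in probability whenever $\chi_1$ and $\chi_2$ have the same
limit law and \eqref{one_side} holds for all $\eta>0$. Moreover, each
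probability in the proof involves a single value of $t$. Thus $p$, $u$, $\mu$
and the probability space may depend on $t$, as in Remark~2.2 of~\cite{CFP}.
\end{remark}

\begin{remark}\label{rem_endpoint}
We left the point $a$ out of $L_{\pp}(a,b)$ so that \eqref{superadd} holds
exactly, which is the form in which~\cite{CFP} uses it. If $a$ is counted, the
lower bound on $\Delta$ gains the term $-t^{-\gamma_{\hl}}\mu(\{tp\})$, and the
proof is unchanged as long as this tends to zero in probability. That is clear
when the weights $\mu(\{x\})$ form a tight family, as in the solvable examples
of~\cite{CFP}. When $p$ is time-like it requires no assumption on the weights.
Indeed,
\begin{equation*}
0\leq\mu(\{tp\})\leq L_{\hl}(tp)-L_{\hl}((t-1)p),
\end{equation*}
and Remark~\ref{rem_general} applies to these two passage times, since both
have limit law $D$ after centering by $t\ell_{\hl}$ and dividing by
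$t^{\gamma_{\hl}}$.
\end{remark}

\section{Slow decorrelation in other KPZ models:\\ variants and a finite time
bound}\label{sec_apps}
The applications of Theorem~\ref{thm_main} to particular LPP models are
described in Section~3 of~\cite{CFP}, and we do not repeat them. That section
also gives criteria for three models which are not of LPP type. By
Remark~\ref{rem_general}, each of these needs only a substitute
for~\eqref{superadd}.

\subsection{Partially asymmetric simple exclusion process (PASEP)}
The PASEP height function $h(\cdot,t)$ has slope $\pm1$ between consecutive
integers. Every integer carries two independent Poisson clocks, of rates
$r\in(1/2,1]$ and $1-r$. When the first rings, the height there rises by $2$ if
it is a local minimum. When the second rings, it falls by $2$ if it is a local
maximum. The initial condition of $h$ is arbitrary and independent of the
clocks. We write $h'$ for the process started from $h'(x,0)=|x|$.

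\begin{theorem}[Theorem~3.2 of~\cite{CFP}]
Let $u,v\in\R$, $\ell,\ell'\geq0$, $\gamma,\gamma'\in(0,1)$ and
$0<\nu<\gamma/\gamma'$. Suppose that $(h'(ut,t)-t\ell')/t^{\gamma'}$ converges
in law, and that
\begin{equation*}
\frac{h(vt,t)-t\ell}{t^\gamma}\quad\text{and}\quad
\frac{h(vt+ut^\nu,t+t^\nu)-t\ell-t^\nu\ell'}{t^\gamma}
\end{equation*}
converge in law to the same limit. Then, for every $M>0$,
\begin{equation*}
\lim_{t\to\infty}\PP\big(|h(vt+ut^\nu,t+t^\nu)-h(vt,t)-t^\nu\ell'|
\geq Mt^\gamma\big)=0.
\end{equation*}
\end{theorem}

\begin{proof}
As in~\cite{CFP}, we compare $h$ with a restarted process. Let $h\leq g$ be
height functions driven by the same clocks, with $g-h$ even on $\Z$. They stay
ordered, because at a site where they agree a local minimum of $h$ is one of
$g$, and a local maximum of $g$ is one of $h$. At time $t$, start $g$ from
$h(x_t,t)+|\cdot-\,x_t|$, where $x_t=\lfloor vt\rfloor$. This lies above
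$h(\cdot,t)$, so
\begin{equation*}
h(vt+ut^\nu,t+t^\nu)\leq h(vt,t)+h'_t(ut^\nu,t^\nu)+2,
\end{equation*}
where $h'_t$ has the law of $h'$ and the $2$ accounts for rounding. Call the
rescaled height at the later time $\chi_1$, and that at the earlier time
$\chi_2$. Then
\begin{equation*}
\chi_2-\chi_1\geq-t^{\nu\gamma'-\gamma}\,
\frac{h'_t(ut^\nu,t^\nu)-t^\nu\ell'}{t^{\nu\gamma'}}-2t^{-\gamma}.
\end{equation*}
The right side tends to zero in probability, and Remark~\ref{rem_general}
applies.
\end{proof}

\subsection{First passage percolation}
If the suprema defining $L_{\hl}$ and $L_{\pp}$ are replaced by infima,
concatenation gives \eqref{superadd} with the inequality reversed. Hence
\eqref{one_side} holds with $\chi_1$ and $\chi_2$ interchanged, and
Theorem~\ref{thm_main} remains true.

\subsection{Directed polymers}
For $\beta>0$ and random weights $(w_x)_{x\in\Z^2}$, the free energy between
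two points is
\begin{equation*}
\fr_\beta(a,b)=\frac1\beta\log\sum_{\pi:a\to b}
\exp\Big(\beta\sum_{x\in\pi\setminus\{a\}}w_x\Big),
\end{equation*}
where $\pi$ runs over up-right lattice paths and points are rounded down to the
lattice. Keeping only the paths through $a$ shows that
$\fr_\beta(0,b)\geq\fr_\beta(0,a)+\fr_\beta(a,b)$ whenever $0\leq a\leq b$
coordinatewise. So for $p,u\in\R_+^2$, Theorem~\ref{thm_main} and its proof hold
with $\fr_\beta(0,\cdot)$ in place of $L_{\hl}$ and $\fr_\beta$ in place of
$L_{\pp}$. This is Theorem~3.3 of~\cite{CFP}.

\subsection{A finite time bound}
Inequality~\eqref{length} holds for each $t$, so it turns rates in the
one-point limit theorems into a rate of slow decorrelation. We keep the
notation of the proof of Theorem~\ref{thm_main}.

\begin{theorem}
Let $0<\eta<M$ and $K>0$, and set
\begin{equation*}
\rho=\PP(\Delta\leq-\eta)+\sum_{i=1}^2\sup_{s\in\R}
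\big|\PP(\chi_i\leq s)-D((-\infty,s])\big|.
\end{equation*}
Then
\begin{equation}\label{rate}
\PP(|\Delta|\geq M)\leq D(\R\setminus[-K,K])+\frac{\eta+(2K+M)\rho}{M}.
\end{equation}
\end{theorem}

\begin{proof}
Expression~\eqref{integrand} is at least $D((s,s+M])-\rho$. Restrict the
integral in~\eqref{length} to $[-K-M,K]$, which contains $[x-M,x)$ for every
$x\in[-K,K]$. This gives
\begin{equation*}
M\,\PP(|\Delta|<M)+\eta\geq M\,D([-K,K])-(2K+M)\rho,
\end{equation*}
which rearranges to~\eqref{rate}.
\end{proof}

Suppose, for example, that the two suprema in $\rho$ are $O(t^{-\alpha})$ for
some $\alpha>0$, and that each moment of the negative part of $\chi_3(t)$ stays
bounded as $t\to\infty$. Let
$0<\theta<\theta'<\min\{\alpha,\gamma_{\hl}-\nu\gamma_{\pp}\}$, and take
$M=t^{-\theta}$, $\eta=t^{-\theta'}$ and $K=\log t$. Markov's inequality gives
$\rho=O(t^{-\alpha})$, so the right side of~\eqref{rate} tends to zero. Under
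these extra assumptions, then, \eqref{slow_dec} holds with
$t^{\gamma_{\hl}-\theta}$ in place of $Mt^{\gamma_{\hl}}$. A gain of this kind in
the exponent was proved for the PNG droplet in~\cite{F}.

\end{document}
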